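\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oK}{\overline{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Pointless intersections of hypersurfaces]{Pointless intersections of hypersurfaces\\ and the Pfister--Leep conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A field is called~$C_0^d$ if any~$r$ forms of degree~$d$ in more than~$r$ variables have a nontrivial common zero over it.
We prove that for~$d \ge 2$ a field is~$C_0^d$ if and only if the degrees of all its finite extensions
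are powers of a single prime not dividing~$d$.
This was conjectured by Pfister in~1979 for~$d = 2$ and by Leep in~1990 for all~$d$.

The proof uses presentations of rational normal curves as set-theoretic complete intersections of quadrics and of cubics
that are valid in every characteristic.

We also give two refinements for fields whose extension degrees are not all powers of a single prime.
Over such a field, pointless intersections of~$r$ hypersurfaces of degrees at least~$2$ in~$\PP^r$
exist for all but finitely many multidegrees.
Moreover, in degree~$d$ there are systems without nontrivial zeros
that have at least a constant multiple of~$d/\log d$ variables per equation.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field, any~$r$ hypersurfaces in~$\PP^r$ have a common point.
Over the real numbers this remains true when their degrees are odd.
Pfister found a common generalization of these two facts.
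Given a prime~$p$, a field~$K$ is called a {\sf $p$-field} if the degree of every finite extension of~$K$ is a power of~$p$.
Pfister's theorem (\cite[Theorem~2]{Pf79}, see also~\cite[Chapter~4]{Pf95}) says that over a $p$-field
any~$r$ forms of degrees prime to~$p$ in more than~$r$ variables have a nontrivial common zero.

The subject of this paper is the converse of that theorem.

\subsection{The conjecture}

Fix an integer~$d \ge 2$.
A field~$K$ is called a {\sf $C_0^d$-field} if, for every~$r$,
any~$r$ forms of degree~$d$ over~$K$ in more than~$r$ variables have a nontrivial common zero over~$K$.
Thus, a $p$-field is~$C_0^d$ whenever~$p \nmid d$.

Pfister conjectured~\cite[Conjecture~3]{Pf79} that every $C_0^2$-field is a $p$-field for some odd prime~$p$.
Leep proved this in characteristics~$0$ and~$2$~\cite[Theorems~5.4 and~5.5]{Le90}
and extended the conjecture to arbitrary degree~\cite[1.4]{Le90}.
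The extended statement is known as the {\sf Pfister--Leep conjecture}.
Ahmad~\cite{Ah05} established it when~$d$ is a power of the characteristic.

Since the property~$C_0^d$ passes to divisors of~$d$, these results cover even~$d$ in characteristic zero
and~$d$ divisible by~$\ell$ in characteristic~$\ell > 0$.
To the best of our knowledge, the other cases have remained open.
They include Pfister's original conjecture in odd characteristic and all odd degrees in characteristic zero.
Our main result settles the conjecture completely.

\begin{theorem}
\label{thm:intro-main}
Let~$K$ be any field and let~$d \ge 2$.
Then~$K$ is a $C_0^d$-field if and only if~$K$ is a $p$-field for some prime~$p$ not dividing~$d$.
\end{theorem}

\subsection{Rational normal curves}

If~$K$ is not a $p$-field for any~$p$, there are polynomials of every sufficiently large degree with no root in~$K$.
As in the work of Leep and Ahmad, we want to encode such a polynomial, of degree a power of~$d$,
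by~$r$ forms of degree~$d$ in~$r + 1$ variables.
A binary form of degree~$dN$ is the restriction of a form of degree~$d$ on~$\PP^N$ to the rational normal curve
\begin{equation*}
C_N \coloneqq \Big\{ (s^N : s^{N-1}t : \dots : t^N) \Big\} \subset \PP^N.
\end{equation*}
So it suffices to cut out~$C_N$ by~$N - 1$ equations, each of degree \emph{exactly}~$d$.

\begin{theorem}
\label{thm:intro-curves}
Let~$K$ be any field and let~$d \in \{2,3\}$.
The curve~$C_N \subset \PP^N$ is the set-theoretic intersection of~$N - 1$ hypersurfaces of degree~$d$ defined over~$K$
if and only if~$N$ is a power of~$d$.
\end{theorem}

The case of quadrics is classical: it goes back to Perron~\cite{Pe41} and Gallarati--Rollero~\cite{GR88}.
We include a proof because we need it in arbitrary characteristic.
We are not aware of an earlier reference for the case of cubics.
There we pass from~$C_n$ to~$C_{3n}$ by gluing three copies of~$C_n$,
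using a twisted cubic on the toric cubic surface.

No analog of Theorem~\ref{thm:intro-curves} for~$d \ge 4$ is needed.
Two systems of~$r$ forms can be multiplied inside a field extension of degree~$r$.
This adds their degrees and keeps the number of equations,
so the cases~$d = 2$ and~$d = 3$ together imply all the others, see Proposition~\ref{prop:operations}.

\subsection{Two refinements}

The first refinement concerns forms of different degrees.
By a {\sf multidegree} we mean a sequence of integers~$2 \le d_1 \le \dots \le d_r$ of any length~$r \ge 1$.
We say that it is {\sf isotropic over~$K$} if any forms of degrees~$d_1,\dots,d_r$ over~$K$ in~$r + 1$ variables
have a nontrivial common zero over~$K$.

\begin{theorem}
\label{thm:intro-multidegrees}
Let~$K$ be a field that is not algebraically closed.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item
If~$K$ is a $p$-field, then~$(d_1,\dots,d_r)$ is isotropic over~$K$ if and only if~$p \nmid d_1 \cdots d_r$.
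\item
If~$K$ is not a $p$-field for any~$p$, then only finitely many multidegrees are isotropic over~$K$.
\end{enumerate}
\end{theorem}

Part~(a) is essentially Pfister's theorem and is stated for comparison.

The second refinement measures how far a field is from being~$C_0^d$.
We call a system of forms {\sf anisotropic} if it has no nontrivial zero over~$K$, and set
\begin{equation}
\label{eq:lambda}
\lambda_d(K) \coloneqq \sup \frac{n}{r} \in [1,\infty],
\end{equation}
where the supremum is over all anisotropic systems of~$r$ forms of degree~$d$ in~$n$ variables.
Thus, $K$ is a $C_0^d$-field if and only if~$\lambda_d(K) = 1$.

\begin{theorem}
\label{thm:intro-growth}
If~$K$ is not a $p$-field for any~$p$, there are constants~$\varepsilon > 0$ and~$\delta > 0$, depending only on~$K$, such that
\begin{equation*}
\lambda_d(K) \ge \max\left\{ 1 + \varepsilon,\ \delta\,\frac{d}{\log d} \right\}
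\qquad\text{for all~$d \ge 2$.}
\end{equation*}
\end{theorem}

For a finite field, Chevalley's theorem gives~$\lambda_d(K) \le d$,
so the order of growth is optimal up to the logarithmic factor.

\subsection*{Conventions}

Throughout, $K$ is an arbitrary field, not necessarily perfect, and~$\oK$ is its algebraic closure.
The zero polynomial is regarded as a form of every degree.
We say that some forms {\sf cut out} a subset of~$\oK^m$ if it is the set of their common zeros in~$\oK^m$.

\section{Equations of rational normal curves}
\label{sec:curves}

In this section we prove Theorem~\ref{thm:intro-curves}.
We work with the affine cones
\begin{equation*}
\widehat{C}_n \coloneqq \Big\{ (s^n, s^{n-1}t, \dots, t^n) \ \Big\vert\ s,t \in \oK \Big\} \subset \oK^{n+1}.
\end{equation*}
All forms in this section have coefficients in~$K$.

\subsection{The gluing construction}

Fix~$d \ge 2$ and~$n \ge 1$.
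Consider the space~$\oK^{dn+1}$ with coordinates~$z$ and~$x_{i,j}$, where~$1 \le i \le d$ and~$1 \le j \le n$.
We set~$x_{i,0} \coloneqq z$ for all~$i$ and define a map
\begin{equation}
\label{eq:nu}
\nu \colon \oK^{d+1} \to \oK^{dn+1},
\qquad
(c,a_1,\dots,a_d) \mapsto \big( x_{i,j} = c^{n-j}a_i^j \big).
\end{equation}

\begin{lemma}
\label{lem:gluing}
If~$\widehat{C}_n$ is cut out by~$n - 1$ forms of degree~$d$,
then the image of~$\nu$ is cut out by~$d(n-1)$ forms of degree~$d$.
\end{lemma}

\begin{proof}
We impose the equations of~$\widehat{C}_n$ on each of the~$d$ rows~$(x_{i,0},\dots,x_{i,n})$.
They hold on the image of~$\nu$.
Conversely, at any common zero we can write~$x_{i,j} = c_i^{n-j}b_i^j$ with~$c_i,b_i \in \oK$.
In particular, $c_i^n = z$ for all~$i$.
Put~$c \coloneqq c_1$.
Then~$c_i = \zeta_i c$ for some~$\zeta_i$ with~$\zeta_i^n = 1$ (if~$z = 0$, take~$\zeta_i = 1$).
Setting~$a_i \coloneqq \zeta_i^{-1}b_i$, we obtain~$x_{i,j} = c^{n-j}a_i^j$.
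\end{proof}

The next lemma provides further equations that can be imposed on this image.

\begin{lemma}
\label{lem:monomials}
A monomial~$c^{e_0}a_1^{e_1} \cdots a_d^{e_d}$ of degree~$dn$ such that
\begin{equation}
\label{eq:admissible}
\lceil e_1/n \rceil + \dots + \lceil e_d/n \rceil \le d
\end{equation}
is the pullback under~$\nu$ of a monomial of degree~$d$.
\end{lemma}

\begin{proof}
For each~$i \ge 1$ write~$e_i$ as a sum of~$\lceil e_i/n \rceil$ integers~$j$ with~$1 \le j \le n$,
and take the product of all the corresponding coordinates~$x_{i,j}$.
By~\eqref{eq:admissible} there are at most~$d$ factors, so multiplying by a power of~$z$ gives a monomial of degree~$d$.
Its pullback has degree~$dn$ and contains each~$a_i$ with exponent~$e_i$.
Hence it contains~$c$ with exponent~$e_0$.
\end{proof}

\subsection{Quadrics}

For~$d = 2$ one more equation is enough.

\begin{proposition}
\label{prop:quadrics}
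If~$\widehat{C}_n$ is cut out by~$n - 1$ quadratic forms,
then~$\widehat{C}_{2n}$ is cut out by~$2n - 1$ quadratic forms.
\end{proposition}

\begin{proof}
Each monomial of~$(a_1a_2 - c^2)^n$ has~$e_1 = e_2 \le n$.
By Lemma~\ref{lem:monomials} there is a quadratic form~$G$ with~$G \circ \nu = (a_1a_2 - c^2)^n$.
Together with the~$2(n-1)$ forms of Lemma~\ref{lem:gluing}, it cuts out the image under~$\nu$ of the cone
\begin{equation*}
\big\{ (c,a_1,a_2) \mid a_1a_2 = c^2 \big\} = \big\{ (st,s^2,t^2) \mid s,t \in \oK \big\}.
\end{equation*}
On this image~$x_{1,j} = s^{n+j}t^{n-j}$ and~$x_{2,j} = s^{n-j}t^{n+j}$.
So, up to a permutation of coordinates, the image is~$\widehat{C}_{2n}$.
\end{proof}

\begin{example}
\label{ex:quartic}
Starting from the conic, we obtain the equations
\begin{equation*}
x_0x_2 - x_1^2,
\qquad
x_2x_4 - x_3^2,
\qquad
x_0x_4 - 2x_1x_3 + x_2^2
\end{equation*}
of the rational normal quartic, in the usual coordinates~$x_j = s^{4-j}t^j$.
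\end{example}

\subsection{Cubics}

Now let~$d = 3$.
We use the map
\begin{equation*}
\pi \colon \oK^3 \to \oK^4,
\qquad
(y_1,y_2,y_3) \mapsto (c,a_1,a_2,a_3) = (y_1y_2y_3,\ y_1^3,\ y_2^3,\ y_3^3).
\end{equation*}
Its image is the cone~$\{ a_1a_2a_3 = c^3 \}$ over the toric cubic surface.
Indeed, given a point of this cone, we choose cube roots~$y_i$ of~$a_i$
and multiply one of them by a cube root of unity so that~$y_1y_2y_3 = c$.
We also consider the cubic form
\begin{equation*}
h \coloneqq y_1^2y_2 + y_2^2y_3 + y_3^2y_1,
\end{equation*}
the plane~$\Lambda \coloneqq \{ (\alpha,\beta,\gamma) \in \oK^3 \mid \alpha + \beta + \gamma = 0 \}$, and the map
\begin{equation*}
\rho \colon \Lambda \to \oK^4,
\qquad
(\alpha,\beta,\gamma) \mapsto (c,a_1,a_2,a_3) = (\alpha\beta\gamma,\ \alpha^2\gamma,\ \beta^2\alpha,\ \gamma^2\beta).
\end{equation*}

\begin{lemma}
\label{lem:twisted-cubic}
We have~$\pi(\{h = 0\}) = \rho(\Lambda)$.
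\end{lemma}

\begin{proof}
Both sets are stable under scaling and lie in~$\{a_1a_2a_3 = c^3\}$.

First consider their points with~$c = 0$.
The equations~$h = y_1y_2y_3 = 0$ define the three coordinate axes in~$\oK^3$,
and~$\pi$ maps them onto the three $a_i$-axes.
The map~$\rho$ takes the three lines~$\{\alpha\beta\gamma = 0\} \subset \Lambda$ onto the same axes;
for instance, $\rho(\alpha,0,-\alpha) = (0,-\alpha^3,0,0)$.

Now consider the points with~$c \ne 0$.
If~$h(y) = 0$, then~$(y_1^2y_2,\, y_2^2y_3,\, y_3^2y_1) \in \Lambda$ and
\begin{equation*}
\rho(y_1^2y_2,\ y_2^2y_3,\ y_3^2y_1) = (y_1y_2y_3)^2 \cdot \pi(y),
\end{equation*}
hence~$\pi(y) \in \rho(\Lambda)$.
Conversely, let~$(\alpha,\beta,\gamma) \in \Lambda$ with~$\alpha\beta\gamma \ne 0$,
and write~$\rho(\alpha,\beta,\gamma) = \pi(y)$. Then
\begin{equation*}
\frac{y_1^2y_2}{y_2^2y_3} = \frac{a_1}{c} = \frac{\alpha}{\beta},
\qquad
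\frac{y_2^2y_3}{y_3^2y_1} = \frac{a_2}{c} = \frac{\beta}{\gamma}.
\end{equation*}
So the three summands of~$h(y)$ are proportional to~$\alpha$, $\beta$, $\gamma$, and therefore~$h(y) = 0$.
\end{proof}

The following property is the reason for our choice of~$h$.

\begin{lemma}
\label{lem:power-h}
For every~$n \ge 1$ there is a cubic form~$H$ on~$\oK^{3n+1}$ with integer coefficients
such that~$H \circ \nu \circ \pi = h^{3n}$.
\end{lemma}

\begin{proof}
It is enough to treat separately each monomial
\begin{equation}
\label{eq:monomial-h}
(y_1^2y_2)^i\,(y_2^2y_3)^j\,(y_3^2y_1)^k = y_1^{2i+k}\,y_2^{2j+i}\,y_3^{2k+j},
\qquad
i + j + k = 3n.
\end{equation}
By cyclic symmetry we may assume that the exponent of~$y_3$ is the smallest.
Since
\begin{equation*}
(2i + k) - (2k + j) = 3(i - n)
\qquad\text{and}\qquad
(2j + i) - (2k + j) = 3(n - k),
\end{equation*}
this means that~$i \ge n \ge k$.
Hence~\eqref{eq:monomial-h} is the pullback under~$\pi$ of the monomial
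\begin{equation*}
c^{2k+j}\,a_1^{i-n}\,a_2^{n-k}
\end{equation*}
of degree~$3n$.
As~$i - n \le 2n$ and~$n - k \le n$, the left side of~\eqref{eq:admissible} is at most~$2 + 1 + 0 = 3$.
Thus, Lemma~\ref{lem:monomials} applies.
\end{proof}

\begin{proposition}
\label{prop:cubics}
If~$\widehat{C}_n$ is cut out by~$n - 1$ cubic forms,
then~$\widehat{C}_{3n}$ is cut out by~$3n - 1$ cubic forms.
\end{proposition}

\begin{proof}
Each monomial of~$(a_1a_2a_3 - c^3)^n$ has~$e_1 = e_2 = e_3 \le n$.
By Lemma~\ref{lem:monomials} there is a cubic form~$G$ with~$G \circ \nu = (a_1a_2a_3 - c^3)^n$.
The~$3(n-1)$ forms of Lemma~\ref{lem:gluing} together with~$G$ cut out the image of~$\nu \circ \pi$.
Adding the form~$H$ of Lemma~\ref{lem:power-h}, we obtain~$3n - 1$ cubic forms.
By Lemma~\ref{lem:twisted-cubic} they cut out
\begin{equation*}
\nu(\pi(\{h = 0\})) = \nu(\rho(\Lambda)).
\end{equation*}

It remains to identify this set.
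The~$3n + 1$ components of~$\nu \circ \rho$ are forms of degree~$3n$ on~$\Lambda$ with coefficients in~$K$.
After division by~$(\alpha\beta\gamma)^n$ they become the rational functions
\begin{equation}
\label{eq:fractions}
1,
\qquad
(\alpha/\beta)^j,
\qquad
(\beta/\gamma)^j,
\qquad
(\gamma/\alpha)^j,
\qquad
1 \le j \le n,
\end{equation}
on the projective line~$\PP(\Lambda)$.
Each of~$\alpha/\beta$, $\beta/\gamma$, $\gamma/\alpha$ has exactly one pole, and it is simple.
These poles are the points~$(1:0:-1)$, $(1:-1:0)$, $(0:1:-1)$, which are distinct in every characteristic.
Comparing the orders of poles, we see that the functions~\eqref{eq:fractions} are linearly independent.
Therefore, the components of~$\nu \circ \rho$ form a basis of the space of binary forms of degree~$3n$,
and a linear change of coordinates over~$K$ takes~$\nu(\rho(\Lambda))$ to~$\widehat{C}_{3n}$.
\end{proof}

\begin{example}
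For~$n = 1$ the two cubic forms that cut out the cone~$\rho(\Lambda)$ over a twisted cubic
are~$G = a_1a_2a_3 - c^3$ and
\begin{equation*}
H = a_1^2a_2 + a_2^2a_3 + a_3^2a_1 + 3c(a_1a_2 + a_2a_3 + a_3a_1) + 3c^2(a_1 + a_2 + a_3) + 6c^3.
\end{equation*}
\end{example}

\subsection{Encoding binary forms}

We now combine the above results.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:intro-curves}}]
The cone~$\widehat{C}_1 = \oK^2$ is cut out by the empty set of equations.
Hence for~$N = d^m$ the required forms exist by induction on~$m$,
using Proposition~\ref{prop:quadrics} or Proposition~\ref{prop:cubics}.
Conversely, if~$C_N$ is the support of an intersection of~$N - 1$ hypersurfaces of degree~$d$,
then~$N = \deg(C_N)$ divides~$d^{N-1}$ by B\'ezout's theorem.
Since~$d$ is prime, $N$ is a power of~$d$.
\end{proof}

\begin{corollary}
\label{cor:encoding}
Let~$d \in \{2,3\}$ and~$N = d^m$ with~$m \ge 0$.
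If some polynomial of degree~$dN$ over~$K$ has no root in~$K$,
then there is an anisotropic system of~$N$ forms of degree~$d$ in~$N + 1$ variables over~$K$.
\end{corollary}

\begin{proof}
The homogenization of the polynomial is an anisotropic binary form~$F(s,t)$ of degree~$dN$.
Every monomial of degree~$dN$ is a product of~$d$ monomials of degree~$N$,
so there is a form~$f$ of degree~$d$ over~$K$ such that
\begin{equation*}
f(s^N,s^{N-1}t,\dots,t^N) = F(s,t).
\end{equation*}
We add~$f$ to the~$N - 1$ forms of Theorem~\ref{thm:intro-curves}.
A nontrivial common zero of these forms in~$K^{N+1}$ is a $K$-point of~$C_N$ at which~$f$ vanishes.
The Veronese map~$\PP^1 \to C_N$ is an isomorphism over~$K$,
so this point gives a zero of~$F$ in~$\PP^1(K)$, a contradiction.
\end{proof}

\begin{example}
Suppose~$a \in K$ is not a cube and~$b \in K$ is not a fifth power.
Taking~$F = (s^3 - at^3)(s^5 - bt^5)$, we see that the three quadrics of Example~\ref{ex:quartic} and the quadric
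\begin{equation*}
x_0^2 - a\,x_1x_2 - b\,x_2x_3 + ab\,x_4^2
\end{equation*}
have no common point in~$\PP^4(K)$.
This applies, for instance, to the quadratic closure of~$\FF_{31}$ with~$a = b = 3$.
\end{example}

\section{Anisotropic systems}
\label{sec:systems}

In this section we pass from degrees~$2$ and~$3$ to arbitrary degree and prove Theorem~\ref{thm:intro-main}.
We view a system of~$r$ forms in~$n$ variables as a homogeneous polynomial map~$K^n \to K^r$,
and abbreviate the invariant~$\lambda_d(K)$ defined in~\eqref{eq:lambda} to~$\lambda_d$.

\subsection{Operations on systems}

Let~$u_d(r)$ be the supremum of those~$n$ for which there is an anisotropic system~$K^n \to K^r$ of degree~$d$.
It may be infinite, and the system~$(x_1^d,\dots,x_r^d)$ shows that~$u_d(r) \ge r$.

Direct sums of anisotropic systems are anisotropic, and so are their restrictions to subspaces.
In particular, an anisotropic system~$K^{n_0} \to K^{r_0}$ of degree~$d$
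gives~$u_d(r) \ge n_0\lfloor r/r_0 \rfloor$ for all~$r$.
Since also~$u_d(r)/r \le \lambda_d$, we obtain
\begin{equation}
\label{eq:limit}
\lambda_d = \lim_{r \to \infty} \frac{u_d(r)}{r}.
\end{equation}

The first two parts of the next proposition are standard in the theory of $C_i$-fields (cf.~\cite{La52,Na57}).
The third is the one that we need for Theorem~\ref{thm:intro-main}.

\begin{proposition}
\label{prop:operations}
Let~$d$ and~$e$ be positive integers.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item
\label{it:norm}
If~$K$ has an extension of degree~$d$, then~$\lambda_d \ge d$.
\item
\label{it:composition}
We have~$\lambda_{de} \ge \lambda_d\lambda_e$.
\item
\label{it:product}
If~$K$ has finite extensions of arbitrarily large degree, then~$\lambda_{d+e} \ge \min\{\lambda_d,\lambda_e\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{it:norm}
The norm of the extension is an anisotropic form of degree~$d$ in~$d$ variables.

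\ref{it:composition}
If~$f \colon K^n \to K^r$ and~$g \colon K^{n'} \to K^{r'}$ are anisotropic of degrees~$d$ and~$e$, then
\begin{equation*}
K^{nn'} \xrightarrow{\ f^{\oplus n'}\ } K^{rn'} \xrightarrow{\ g^{\oplus r}\ } K^{rr'}
\end{equation*}
is anisotropic of degree~$de$.

\ref{it:product}
Let~$L/K$ be an extension of degree~$r$, and identify~$L$ with~$K^r$ by choosing a basis.
For any positive integer~$n \le \min\{u_d(r),u_e(r)\}$
there are anisotropic systems~$f,g \colon K^n \to L$ of degrees~$d$ and~$e$.
Multiplication in~$L$ is $K$-bilinear, so
\begin{equation*}
K^n \to L,
\qquad
x \mapsto f(x) \cdot g(x)
\end{equation*}
is a system of~$r$ forms of degree~$d + e$.
It is anisotropic because~$L$ has no zero divisors.
Thus,
\begin{equation*}
u_{d+e}(r) \ge \min\{u_d(r),u_e(r)\}.
\end{equation*}
We divide by~$r$, let~$r$ tend to infinity along the degrees of extensions of~$K$, and apply~\eqref{eq:limit}.
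\end{proof}

\subsection{Degrees of field extensions}

We need the following elementary facts (cf.~\cite{Le90}).

\begin{lemma}
\label{lem:not-p-field}
Assume that~$K$ is not a $p$-field for any prime~$p$. Then:
\begin{enumerate}[label={\textup{(\alph*)}}]
\item
\label{it:gcd}
there are irreducible polynomials over~$K$ of degrees~$m_1,\dots,m_k \ge 2$ such that $\gcd(m_1,\dots,m_k) = 1$;
\item
\label{it:rootless}
every sufficiently large integer is the degree of a polynomial with no root in~$K$;
\item
\label{it:unbounded}
$K$ has finite extensions of arbitrarily large degree.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:gcd}
It is enough to find, for each prime~$p$, a nontrivial simple extension of degree prime to~$p$.
By assumption there is a finite extension whose degree is divisible by a prime~$\ell \ne p$.
If~$\ell$ divides its inseparable degree, then~$K$ is imperfect of characteristic~$\ell$,
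and adjoining a suitable $\ell$-th root gives an extension of degree~$\ell$.
Otherwise, $\ell$ divides the order of the Galois group of a finite Galois extension of~$K$.
The fixed field of a Sylow $p$-subgroup is then separable over~$K$, hence simple,
and its degree is prime to~$p$ and divisible by~$\ell$.

\ref{it:rootless}
Every sufficiently large integer is a nonnegative integral combination of~$m_1,\dots,m_k$.
We take the corresponding product of the polynomials from~\ref{it:gcd}.

\ref{it:unbounded}
If the degrees were bounded, an extension of maximal degree would be algebraically closed.
The Artin--Schreier theorem would then give~$[\oK : K] \le 2$, so~$K$ would be a $2$-field.
\end{proof}

\begin{lemma}
\label{lem:p-field}
Let~$K$ be a $p$-field.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item
\label{it:pfister}
\textup{(Pfister)}
Any~$r$ forms of degrees prime to~$p$ in more than~$r$ variables have a nontrivial common zero over~$K$.
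\item
\label{it:binary}
If~$K \ne \oK$ and~$p \mid d$, there is an anisotropic binary form of degree~$d$ over~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:pfister}
We give the standard argument.
We may assume that the forms~$f_1,\dots,f_r$ are in~$r + 1$ variables.
Starting from~$Z_0 = \PP^r_K$, we construct integral closed subschemes~$Z_j \subset \{f_1 = \dots = f_j = 0\}$
of dimension~$r - j$ and degree prime to~$p$.
If~$f_{j+1}$ does not vanish identically on~$Z_j$, we intersect~$Z_j$ with~$\{f_{j+1} = 0\}$.
Otherwise we intersect it with a coordinate hyperplane not containing it.
By B\'ezout's theorem the resulting cycle has degree prime to~$p$,
so one of its components can be taken as~$Z_{j+1}$.
Finally, $Z_r$ is a closed point of degree prime to~$p$, hence a $K$-point.

\ref{it:binary}
If~$K$ is imperfect, it has an extension of degree~$\operatorname{char}(K)$, which must equal~$p$.
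If~$K$ is perfect, it has a nontrivial finite Galois extension,
whose Galois group is a $p$-group and so has a subgroup of index~$p$.
In both cases there is an irreducible polynomial of degree~$p$,
and we take the $(d/p)$-th power of its homogenization.
\end{proof}

\subsection{Proof of the conjecture}

The main case of Theorem~\ref{thm:intro-main} is the following.

\begin{proposition}
\label{prop:gap}
If~$K$ is not a $p$-field for any~$p$, there is~$\varepsilon > 0$ such that~$\lambda_d \ge 1 + \varepsilon$ for all~$d \ge 2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:not-p-field}\ref{it:rootless}, for large~$m$
there are polynomials of degrees~$2^{m+1}$ and~$3^{m+1}$ with no root in~$K$.
Corollary~\ref{cor:encoding} gives
\begin{equation*}
\lambda_2 \ge 1 + 2^{-m}
\qquad\text{and}\qquad
\lambda_3 \ge 1 + 3^{-m}.
\end{equation*}
By Lemma~\ref{lem:not-p-field}\ref{it:unbounded} we may apply Proposition~\ref{prop:operations}\ref{it:product}.
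Every~$d \ge 2$ is a sum of twos and threes, so~$\lambda_d \ge \min\{\lambda_2,\lambda_3\} \ge 1 + 3^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:intro-main}}]
The ``if'' part is Lemma~\ref{lem:p-field}\ref{it:pfister}.
Conversely, let~$K$ be a $C_0^d$-field, so that~$\lambda_d = 1$.
If~$K = \oK$, then~$K$ is a $p$-field for every prime~$p$, and there is nothing to prove.
Otherwise, Proposition~\ref{prop:gap} shows that~$K$ is a $p$-field for some~$p$,
and Lemma~\ref{lem:p-field}\ref{it:binary} shows that~$p \nmid d$.
\end{proof}

\begin{remark}
The number of forms needed to detect the failure of~$C_0^d$ cannot be bounded independently of~$K$.
Indeed, the construction in the proof of Lemma~\ref{lem:p-field}\ref{it:pfister} shows that
any~$r$ hypersurfaces of degree~$d$ in~$\PP^r$ share a closed point of degree at most~$d^r$.
Let~$K$ be an algebraic extension of a finite field with absolute Galois group~$\ZZ_p \times \ZZ_q$,
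where~$p$ and~$q$ are distinct primes greater than~$d^r$.
Then this point is always rational, although~$K$ is not an $\ell$-field for any prime~$\ell$.
\end{remark}

\section{Multidegrees and growth}
\label{sec:refinements}

In this section we prove the two refinements of Theorem~\ref{thm:intro-main} stated in the introduction.

\subsection{Forms of different degrees}

Given an anisotropic system, we can add a new variable~$x$ and a new form~$x^d$ of any degree,
and the system remains anisotropic.
Therefore, every nonempty subsequence of an isotropic multidegree is isotropic.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:intro-multidegrees}}]
Part~(a) follows from this observation and Lemma~\ref{lem:p-field}.

For part~(b), Lemma~\ref{lem:not-p-field}\ref{it:rootless} provides an integer~$d_0$
such that the multidegree~$(d)$ is not isotropic for~$d \ge d_0$.
By Proposition~\ref{prop:gap}, for each~$d \ge 2$ there is an integer~$r_d$
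such that the multidegree~$(d,\dots,d)$ of length~$r_d$ is not isotropic.
Hence all entries of an isotropic multidegree are less than~$d_0$, and each value~$d$ occurs in it fewer than~$r_d$ times.
There are only finitely many such multidegrees.
\end{proof}

\subsection{Forms of large degree}

To prove Theorem~\ref{thm:intro-growth} we write~$d$ as a sum of large products of extension degrees.

\begin{lemma}
\label{lem:semigroup}
Let~$m_1,\dots,m_k \ge 2$ be integers with~$\gcd(m_1,\dots,m_k) = 1$.
Let~$M$ be the multiplicative monoid they generate and let~$a \coloneqq \max_i m_i$.
If~$t \ge 1$ and~$d \ge kta^{t+2}$, then~$d$ is a sum of elements of~$M$, each of which is at least~$a^t$.
\end{lemma}

\begin{proof}
For~$1 \le i \le k$ and~$0 \le j < t$, let~$l_{ij}$ be the least positive integer
such that~$w_{ij} \coloneqq a^jm_i^{l_{ij}}$ is at least~$a^t$.
Then~$w_{ij} \in M$ and~$a^t \le w_{ij} < a^{t+1}$.

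We choose integers~$0 \le c_{ij} < a$ successively for~$j = 0,\dots,t-1$ so that
\begin{equation*}
D_j \coloneqq d - \sum_{j' < j}\ \sum_{i=1}^k c_{ij'}w_{ij'}
\end{equation*}
is divisible by~$a^j$ for all~$0 \le j \le t$.
There is no condition on~$D_0 = d$.
Assume~$j < t$ and~$D_j = a^jq$ with~$q \in \ZZ$.
The numbers~$m_1^{l_{1j}},\dots,m_k^{l_{kj}}$ have greatest common divisor~$1$,
so we can choose~$c_{1j},\dots,c_{kj}$ in the required range with~$\sum_i c_{ij}m_i^{l_{ij}} \equiv q \pmod a$.
Then~$D_{j+1}$ is divisible by~$a^{j+1}$.

Finally, $\sum_{i,j} c_{ij}w_{ij} < kta^{t+2} \le d$.
Thus, $D_t$ is a positive multiple of~$a^t \in M$,
and~$d = \sum_{i,j} c_{ij}w_{ij} + D_t$ gives the required decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:intro-growth}}]
The bound~$\lambda_d \ge 1 + \varepsilon$ is Proposition~\ref{prop:gap}.
For the other bound, take~$m_1,\dots,m_k$ as in Lemma~\ref{lem:not-p-field}\ref{it:gcd},
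and let~$M$ and~$a$ be as in Lemma~\ref{lem:semigroup}.
Parts~\ref{it:norm} and~\ref{it:composition} of Proposition~\ref{prop:operations} show that~$\lambda_m \ge m$ for all~$m \in M$.

Given~$d \ge 2$, let~$t \ge 0$ be the largest integer with~$kta^{t+2} \le d$.
Then~$\lambda_d \ge a^t$.
This is trivial for~$t = 0$, and for~$t \ge 1$ it follows from Lemma~\ref{lem:semigroup}
and Proposition~\ref{prop:operations}\ref{it:product}.
By the choice of~$t$ we have~$d < k(t+1)a^{t+3}$ and~$t \le \log_2 d$.
Therefore,
\begin{equation*}
\lambda_d \ge a^t > \frac{d}{ka^3(t+1)} \ge \frac{1}{2ka^3} \cdot \frac{d}{\log_2 d},
\end{equation*}
which completes the proof.
\end{proof}

\begin{remark}
We do not know whether the logarithm in Theorem~\ref{thm:intro-growth} can be removed,
nor whether there is a field with~$1 < \lambda_2(K) < 2$.
We also do not know whether Theorem~\ref{thm:intro-curves} extends to primes~$d \ge 5$ in characteristic zero.
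\end{remark}

\end{document}
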